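\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarksnumbered]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{con}[thm]{Convention}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\qd}{\mathfrak{q}^{\gamma,b}}
\newcommand{\gd}{\mathfrak{g}^{\gamma,b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\co}{\mathcal{CO}}
\newcommand{\oc}{\mathcal{OC}}
\newcommand{\qhx}{QH^{*}(X)}
\newcommand{\qhl}{HF^{*}(L)}
\newcommand{\Cinf}{\widehat{\mathbb{C}}}
\newcommand{\ul}{\underline}

\title{A Short Proof of the Quantum Algebra Structure on Lagrangian Floer Cohomology in the Differential Forms Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

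\noindent\textbf{Abstract.} Bar-Lev proved that, in the differential forms model, the Floer cohomology of a Lagrangian submanifold is an algebra over quantum cohomology, and that a quantum class acts as multiplication by its image under the closed-open map. We give a shorter proof of these results and of the accompanying properties of the closed-open and open-closed maps. The proof inserts units into the Solomon-Tukachinsky structure equation for disks with three marked points on a geodesic. It avoids the three further families of moduli spaces used in the original proof, and two of its five regularity assumptions.

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a closed symplectic manifold $(X^{2n},\omega)$, an $\omega$-tame almost complex structure $J$, and a closed connected Lagrangian $L\subset X$ with a relative spin structure $\mathfrak{s}$. Following Fukaya-Oh-Ohta-Ono, Solomon-Tukachinsky \cite{Ainf} construct an $A_\infty$ structure on the differential forms on $L$. Any bounding pair $(\gamma,b)$ then determines two unital graded rings, the quantum cohomology $(\qhx,*)$ and the Floer cohomology $(\qhl,\circ)$. We recall them in Section \ref{cohomologies}.

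In \cite{BL}, Bar-Lev defines an operation
\[
\circledast:\qhx\otimes\qhl\rightarrow\qhl
\]
from disks whose interior input lies on the geodesic joining the boundary input to the output. It is the counterpart of the Biran-Cornea action on pearl homology \cite{BC}. We reprove the three main theorems of \cite{BL}, for the same coefficients and for every bounding pair.

\begin{thm}\label{algebra}
With the action $\circledast$, the ring $\qhl$ is a unital graded algebra over $\qhx$. That is, $\circledast$ is bilinear of degree $0$, and
\begin{gather}
1\circledast a=a,\qquad (y_1*y_2)\circledast a=y_1\circledast(y_2\circledast a),\label{module}\\
y\circledast(a_1\circ a_2)=(y\circledast a_1)\circ a_2=(-1)^{|y||a_1|}a_1\circ(y\circledast a_2).\label{bimodule}
\end{gather}
\end{thm}

The other two theorems involve the closed-open map $\co:\qhx\to\qhl$ and its adjoint, the open-closed map $\oc:\qhl\to\qhx$.

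\begin{thm}\label{maps}
$\co$ is a homomorphism of unital algebras over $\qhx$, and $\oc$ is a homomorphism of $\qhx$-modules of degree $n$. They satisfy
\[
\co(y)\circ a=(-1)^{|y||a|}a\circ\co(y),\qquad
\oc(\co(y)\circ a)=y*\oc(a),\qquad
\oc(1)=PD([L]).
\]
\end{thm}

\begin{thm}\label{compare}
The equality $y\circledast a=\co(y)\circ a$ holds for all $y\in\qhx$ and $a\in\qhl$.
\end{thm}

The proofs in \cite{BL} use the three-point geodesic moduli spaces of \cite{RQH} and three more families. Theorem \ref{algebra} uses disks with four points on a geodesic, Theorem \ref{maps} uses Hugtenburg's horocyclic constraints \cite{Hug}, and Theorem \ref{compare} uses disks with a point on one side of a geodesic. The first and last of these families are constructed in \cite[Sections 3 and 4]{BL}, each with its own transversality argument, orientation analysis and structure equation.

We use only the three-point spaces. Their structure equation gives \eqref{bimodule} and
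\begin{equation}\label{intertwine}
y_1\circledast\co(y_2)=\co(y_1*y_2).
\end{equation}
Since $\co(1)=1$, putting $a_1=1$ in \eqref{bimodule} and $y_2=1$ in \eqref{intertwine} proves Theorem \ref{compare}. Equation \eqref{intertwine} then says that $\co$ is multiplicative, and \eqref{module} follows from the associativity of $\circ$.

The ingredients of this argument are known. Bar-Lev derives both \eqref{bimodule} and \eqref{intertwine} from \cite{RQH}, as we do. He also remarks, at the end of \cite[Section 6.3]{BL}, that Theorem \ref{compare} makes \eqref{module}, \eqref{intertwine} and the multiplicativity of $\co$ equivalent. Our contribution is to observe that Theorem \ref{compare} already follows from \eqref{bimodule} and \eqref{intertwine}. The mechanism is the classical fact that a bimodule endomorphism of a unital algebra is multiplication by its value at $1$. In Floer theory, Zapolsky \cite[Section 3.9.3]{Zap} obtains a closed-open map by letting quantum classes act on the unit. Solomon-Tukachinsky use the interaction between the unit and the geodesic constraint in their proof of open WDVV \cite[Section 1.1]{RQH}.

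For maps involving Hochschild homology and cohomology in the present model, see \cite{Hug,GST}. For general closed symplectic manifolds, a multiplicative closed-open map is constructed by virtual techniques in \cite{AFOOO}. We use none of these results.

\subsection{Regularity assumptions}\label{reg}

We work in the framework of \cite{Ainf,RQH}, whose standing assumptions are as follows.
\begin{enumerate}
\item The spaces of stable disks and stable spheres in Section \ref{op} are smooth orbifolds with corners.
\item On these spaces, evaluation at the zeroth marked point is a proper submersion.
\item On the geodesic spaces of Section \ref{space}, evaluation at the zeroth marked point is a proper submersion.
\end{enumerate}
These are assumptions 1--3 of \cite[Section 1.2]{BL}. Assumptions 4 and 5 there concern the horocyclic and four-point spaces, and we do not make them.

\section{Background}

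\subsection{Orientations and integration}

Boundaries and fiber products are oriented as in \cite[Section 7]{Joyce}. For a proper submersion $f:M\to N$ with $\partial N=\emptyset$, integration over the fiber is functorial and satisfies
\begin{align}
f_*(f^*\tau\wedge\xi)&=\tau\wedge f_*\xi,\qquad (p_1)_*p_2^*\xi=h^*f_*\xi,\label{push}\\
d(f_*\xi)&=f_*(d\xi)+(-1)^{\dim M+|\xi|}(f|_{\partial M})_*\xi.\label{stokes}
\end{align}
Here $h:P\to N$ is smooth and $p_1,p_2$ are the projections of $P\times_NM$. See \cite[Section 2.1]{Ainf}.

\subsection{Operators}\label{op}

Let $\mu$ be the Maslov index, which is even because $L$ is oriented. Let $\Pi$ be the quotient of $H_2(X,L;\mathbb{Z})$ by a subgroup of $\ker(\omega\oplus\mu)$, with natural map $\varpi:H_2(X;\mathbb{Z})\to\Pi$. The Novikov ring $\Lambda$ consists of the series $\sum a_iT^{\beta_i}$ with $a_i\in\mathbb{R}$, $\beta_i\in\Pi$ and $0\le\omega(\beta_i)\to\infty$. It is graded by $|T^\beta|=\mu(\beta)$. For graded-commuting variables $t_j$ of any integer degrees, put
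\[
R=\Lambda[[t_0,\dots,t_N]],\qquad C=A^*(L)\otimes R,\qquad E=A^*(X)\otimes R.
\]
Tensor products are completed for the valuation that takes $T^\beta$ to $\omega(\beta)$ and $t_j$ to $1$. The elements of positive valuation form an ideal $\mathcal{I}\subset R$.

\begin{con}
For lists $\alpha=(\alpha_1,\dots,\alpha_k)$ in $C$ and $\eta=(\eta_1,\dots,\eta_l)$ in $E$, let $|\alpha|$ and $|\eta|$ be the total degrees, and put
\[
\|\alpha\|=|\alpha|+k,\qquad \varepsilon(\alpha)=1+\sum_{j=1}^kj(|\alpha_j|+1).
\]
The differential acts on $\eta$ by the Leibniz rule. A \emph{splitting} cuts $\alpha$ into consecutive lists $\alpha^1,\alpha^2,\alpha^3$ and divides $\eta$ into complementary sublists $\eta^1,\eta^2$. Any of these may be empty. We write $(-1)^\sigma$ for the Koszul sign of reordering $\eta$ as $(\eta^1,\eta^2)$. Subscripts that count the inputs of an operator are often omitted.
\end{con}

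Let $\M_{k+1,l}(\beta)$ be the space of stable $J$-holomorphic disks of degree $\beta\in\Pi$ with cyclically ordered boundary points $z_0,\dots,z_k$ and interior points $w_1,\dots,w_l$. It is oriented by $\mathfrak{s}$ as in \cite[Chapter 8]{FOOO}, and its dimension is congruent to $n+k$ modulo $2$. Write $evb_j$ and $evi_j$ for the boundary and interior evaluation maps. Likewise, let $\M_{l+1}(\beta)$ be the space of stable spheres, with evaluation maps $ev_0,\dots,ev_l$. Let $w_{\mathfrak{s}}\in H^2(X;\mathbb{Z}/2)$ be the background class of $\mathfrak{s}$. Define
\begin{align*}
\xi(\alpha;\eta)&=\bigwedge_{j=1}^levi_j^*\eta_j\wedge\bigwedge_{j=1}^kevb_j^*\alpha_j,\\
\q_{k,l}(\alpha;\eta)&=\delta_{k,1}\delta_{l,0}\,d\alpha_1+(-1)^{\varepsilon(\alpha)}\sum_{\beta\in\Pi}T^\beta(evb_0)_*\xi(\alpha;\eta),\\
\q_{\emptyset,l}(\eta)&=\sum_{\beta\in H_2(X;\mathbb{Z})}(-1)^{w_{\mathfrak{s}}(\beta)}T^{\varpi(\beta)}(ev_0)_*\bigwedge_{j=1}^lev_j^*\eta_j.
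\end{align*}

\begin{prop}[{\cite[Proposition 2.4 and Section 3]{Ainf}}]\label{qprop}
The operator $\q_{k,l}$ has degree $2-k-2l$. It is graded multilinear over $R$ and graded symmetric in $\eta$. Moreover:
\begin{enumerate}[\upshape(a)]
\item With the sum taken over all splittings,
\[
\q(\alpha;d\eta)=\sum(-1)^{|\eta^1|+(|\eta^2|+1)\|\alpha^1\|+\sigma}\,\q(\alpha^1,\q(\alpha^2;\eta^2),\alpha^3;\eta^1).
\]
\item $\q_{2,0}(1,\alpha_1)=\alpha_1=(-1)^{|\alpha_1|}\q_{2,0}(\alpha_1,1)$. Every other $\q_{k,l}$ vanishes when a boundary input is $1$.
\item $\q_{0,1}(1)=-1$. Every other $\q_{k,l}$ vanishes when an interior input is $1$.
\item $\int_L\q_{0,1}(\eta_1)=-\int_L\eta_1|_L$ and $\int_L\q_{2,0}(\alpha_1,\alpha_2)=(-1)^{|\alpha_1|}\int_L\alpha_1\wedge\alpha_2$. The values of every other $\q_{k,l}$ have integral zero.
\end{enumerate}
\end{prop}

\section{Geodesics through 3 points}

This section reviews results of \cite[Section 3]{RQH} that also serve as background in \cite{BL}. We merge two structure equations into one and change a normalization, so Sections \ref{boundary} and \ref{applying} recompute the signs from the oriented boundary. A reader who accepts Proposition \ref{gstruc} can skip those two subsections.

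\subsection{The moduli space}\label{space}

Let $l\ge1$, and let $v$ be one of the marked points $z_1,\dots,z_k,w_2$. Given a stable disk, take the disk component nearest to $w_1$. Replace each marked point off this component by the node leading to it. Identify the component with the unit disk so that $w_1=0$ and $z_0=1$. The cross-ratio $(z_0,v,\bar w_1,w_1)$ is then
\[
\chi_v=\frac{1}{1-v}\in\Cinf=\mathbb{C}\cup\{\infty\}.
\]
It lies in $I=[0,1]$ exactly when $v\in[-1,0]$, that is, when $z_0,w_1,v$ lie on a geodesic in this order. The geodesic space of \cite[Section 3.1]{RQH} is the oriented orbifold with corners
\[
\M_{k+1,l;v}(\beta)=I\times_{\Cinf}\M_{k+1,l}(\beta),
\]
formed using $\chi_v$. It defines an operator of degree $3-k-2l$, graded multilinear over $R$:
\[
\g_{k,l}(\alpha;\eta)=(-1)^{n+\varepsilon(\alpha)+\|\alpha\|}\sum_{\beta\in\Pi}T^\beta\big(evb_0|_{\M_{k+1,l;v}(\beta)}\big)_*\xi(\alpha;\eta).
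\]
We specify $v$ by underlining the input at $v$. For $v=z_m$, this is the operator $(-1)^n\q_{k,l;m}$ of \cite[Section 2.4]{BL}. For $v=w_2$, it is $(-1)^n\q_{k,l;0}$ with the labels of $w_1$ and $w_2$ exchanged.

\begin{prop}[Unit, {\cite[Lemma 3.13]{RQH}}]\label{gunit}
If a boundary input that is not underlined equals $c\cdot1$ with $c\in R$, then $\g(\alpha;\eta)=0$.
\end{prop}
\begin{proof}
Forget the corresponding boundary point. This is possible for every $\beta$, since $z_0$ and $w_1$ remain. It preserves $\chi_v$ and the other evaluation maps. So for each form $\tau$ on $L$, the form $evb_0^*\tau\wedge\xi(\alpha;\eta)$ is pulled back from a space of smaller dimension, and its integral vanishes. By \eqref{push}, $\int_L\tau\wedge\g(\alpha;\eta)=0$ for all $\tau$.
\end{proof}

\begin{prop}[Structure equation, {\cite[Propositions 3.1 and 3.2]{RQH}}]\label{gstruc}
For every choice of $v$,
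\begin{align*}
\g(\alpha;d\eta)
&=\sum\nolimits_{A}(-1)^{|\eta^1|+|\eta^2|\|\alpha^1\|+\sigma}\,\q(\alpha^1,\g(\alpha^2;\eta^2),\alpha^3;\eta^1)\\
&\quad-\sum\nolimits_{B}(-1)^{|\eta|+(|\eta^2|+1)\|\alpha^1\|+\sigma}\,\g(\alpha^1,\q(\alpha^2;\eta^2),\alpha^3;\eta^1)\\
&\quad+\sum\nolimits_{S}(-1)^{|\eta|+\sigma}\,\q(\alpha;\eta^1,\q_\emptyset(\eta^2)).
\end{align*}
The sums have the following ranges.
\begin{itemize}
\item[$A$:] Splittings in which $\eta_1$ and the underlined input both belong to $(\alpha^2;\eta^2)$.
\item[$B$:] Splittings in which $\eta_1$ belongs to $\eta^1$. If the underlined input belongs to $(\alpha^2;\eta^2)$, the underline passes to $\q(\alpha^2;\eta^2)$.
\item[$S$:] Divisions of $\eta$ in which $\eta_1$ and $\eta_2$ belong to $\eta^2$. This sum is present only for $v=w_2$.
\end{itemize}
\end{prop}

\subsection{Description of the boundary}\label{boundary}

Put $M=\M_{k+1,l}(\beta)$ and $W=I\times_{\Cinf}M$. Since $\chi_v$ never vanishes,
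\[
\partial W=\chi_v^{-1}(1)-I\times_{\Cinf}\partial M.
\]
The first term is empty unless $v=w_2$. In that case it is the locus where $w_1$ and $w_2$ bubble off together. With its orientation, it consists of the spaces
\begin{equation}\label{sphere}
(-1)^{w_{\mathfrak{s}}(\beta_2)}\M_{k+1,l_1+1}(\beta_1)\times_X\M_{l_2+1}(\beta_2),\qquad\beta_1+\varpi(\beta_2)=\beta,
\end{equation}
with $w_1,w_2$ on the second factor. The sign is that of gluing a sphere to a disk. Formula \eqref{sphere} is recorded in \cite[Section 3.2]{BL}, where it is credited to Solomon.

By \cite[Proposition 2.8]{Ainf}, the faces of $M$ are
\[
(-1)^{n+i+k_2(k_1+i)}M_1\times_LM_2,\qquad M_j=\M_{k_j+1,l_j}(\beta_j),
\]
where $k_1+k_2=k+1$ and $\beta_1+\beta_2=\beta$. The zeroth point of the second disk is attached to the $i$th boundary point of the first. Each face determines a splitting, with $(\alpha^2;\eta^2)$ on the second disk. There are three cases.

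\textbf{Case 1.} The point $w_1$ is on the second disk and $v$ is on the first. Seen from $w_1$, both $z_0$ and $v$ are at the same node. So $\chi_v=\infty$, and the face misses $W$.

\textbf{Case 2.} Both $w_1$ and $v$ are on the second disk. Then $\chi_v$ factors through $M_2$ and cuts out a geodesic space $W_2$ there. Moving $I$ past the first factor gives
\[
I\times_{\Cinf}(M_1\times_LM_2)=(-1)^{k_1}M_1\times_LW_2.
\]

\textbf{Case 3.} The point $w_1$ is on the first disk. Then $\chi_v$ factors through $M_1$, with the node in place of $v$ if $v$ is on the second disk. We obtain $W_1\times_LM_2$ for the corresponding geodesic space $W_1$.

\subsection{Applying Stokes' theorem}\label{applying}

Apply \eqref{stokes} to $\xi=\xi(\alpha;\eta)$ on $W$. Since $\dim W\equiv n+k+1\pmod 2$, the result is
\begin{equation}\label{raw}
\begin{split}
\g(\alpha;d\eta)=d\g(\alpha;\eta)&-\sum_{i=1}^k(-1)^{|\eta|+\|\alpha^1\|}\g(\alpha^1,d\alpha_i,\alpha^3;\eta)\\
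&+(-1)^{|\eta|+\varepsilon(\alpha)}\sum_\beta T^\beta(evb_0|_{\partial W})_*\xi.
\end{split}
\end{equation}
The first two terms on the right are the parts of the sums $A$ and $B$ that come from the summand $d$ of $\q_{1,0}$. By \eqref{push}, the spaces \eqref{sphere} contribute the sum $S$, because $ev_0$ has even-dimensional fibers.

For the remaining faces, put $e=1$ in Case 2 and $e=0$ in Case 3. Let $\zeta$ be the pushforward of $\xi(\alpha^2;\eta^2)$ from the second factor. Its fibers have dimension $k_2+e$ modulo $2$, so $\|\zeta\|\equiv|\eta^2|+\|\alpha^2\|+e+1$. By \eqref{push}, the pushforward of $(-1)^{\varepsilon(\alpha)}\xi$ from the corresponding part of $I\times_{\Cinf}\partial M$ gives $(-1)^s$ times the composite operator in $A$ or $B$. Here $s=s_1+s_2+s_3+s_4$, where
\begin{align*}
s_1&=n+i+k_2(k_1+i)+ek_1,\\
s_2&=\sigma+|\eta^2||\alpha^1|+(k_2+e)|\alpha^3|,\\
s_3&=\varepsilon(\alpha)+\varepsilon(\alpha^2)+\varepsilon(\alpha^1,\zeta,\alpha^3)
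\equiv1+i(|\eta^2|+e+1)+\|\alpha^2\|+(k_2+1)\|\alpha^3\|,\\
s_4&=\begin{cases}n+\|\alpha^2\|,&e=1,\\ n+\|\alpha\|+|\eta^2|+1,&e=0.\end{cases}
\end{align*}
The sign $s_1$ is the orientation of the face, and $s_2$ comes from reordering the forms. The signs $s_3$ and $s_4$ come from the definitions of $\q$ and $\g$. Substituting $\|\alpha^1\|=|\alpha^1|+i-1$ and $\|\alpha^3\|=|\alpha^3|+k_1-i$ gives, modulo $2$,
\[
s\equiv\begin{cases}
1+|\eta^2|(\|\alpha^1\|+1)+\sigma,&e=1,\\
(|\eta^2|+1)\|\alpha^1\|+\sigma,&e=0.
\end{cases}
\]
The face enters \eqref{raw} with coefficient $-(-1)^{|\eta|+s}$. This is the coefficient stated in Proposition \ref{gstruc}.

\begin{rmk}
For $v=w_2$, the equation printed in \cite[Section 2.4]{BL} differs from ours by $(-1)^{\|\alpha\|}$ in the sphere terms, and by $(-1)^{|\eta^1||\eta^2|}$ in the terms that separate $w_1$ from $w_2$. The instance we need, equation \eqref{third} below, agrees with the one applied in \cite[Section 6.2.1]{BL}.
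\end{rmk}

\section{Cohomologies}\label{cohomologies}

\subsection{Bounding pairs}

Let $\gamma\in\mathcal{I}E$ be closed of degree $2$, and let $b\in\mathcal{I}C$ have degree $1$. Put
\[
\qd_{k,l}(\alpha;\eta)=\sum_{t,r_0,\dots,r_k\ge0}\frac1{t!}\,\q(b^{\otimes r_0},\alpha_1,b^{\otimes r_1},\dots,\alpha_k,b^{\otimes r_k};\eta,\gamma^{\otimes t}).
\]
Define $\gd_{k,l}$ by the same formula, keeping the underline on the original input. Define $\q^\gamma_{\emptyset,l}$ by inserting only copies of $\gamma$.

Propositions \ref{qprop}(a), \ref{gunit} and \ref{gstruc} hold for these deformed operators (compare \cite[Lemma 3.17]{RQH}). To see this, sum them over all insertions. No signs change, since $\|b\|$ and $|\gamma|$ are even. No terms are added, since $d\gamma=0$. The coefficients agree, since $\frac{1}{t!}\binom{t}{j}=\frac{1}{j!\,(t-j)!}$.

Write $\m_k=\qd_{k,0}$. From now on $(\gamma,b)$ is a \emph{bounding pair}, meaning that $\m_0=c\cdot1$ for some $c\in\mathcal{I}$ of degree $2$.

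\subsection{Quantum and Lagrangian Floer cohomology}

The quantum cohomology is $\qhx=H^*(E,d)=H^*(X)\otimes R$, with the product $*$ induced by $\q^\gamma_{\emptyset,2}$. It is an associative, graded-commutative ring with unit $1$. The pairing $\langle y_1,y_2\rangle_X=\int_Xy_1\wedge y_2$ is perfect and satisfies
\begin{equation}\label{frobenius}
\langle y_1*y_2,y_3\rangle_X=\langle y_1,y_2*y_3\rangle_X.
\end{equation}
See \cite[Chapter 11]{MS} and \cite[Section 1.2]{RQH}.

\begin{prop}\label{floer}
We have $\m_1^2=0$. The cohomology $\qhl=H^*(C,\m_1)$ is an associative graded ring with unit $1$ under
\[
[\alpha_1]\circ[\alpha_2]=(-1)^{|\alpha_1|}[\m_2(\alpha_1,\alpha_2)].
\]
Integration over $L$ descends to $\qhl$, and $\int_L[\alpha_1]\circ[\alpha_2]=\int_L\alpha_1\wedge\alpha_2$.
\end{prop}
\begin{proof}
Proposition \ref{qprop}(b) gives $\m_1(1)=b-b=0$ and $\m_2(1,\alpha)=\alpha=(-1)^{|\alpha|}\m_2(\alpha,1)$. It also shows that $\m_k$ vanishes on lists containing $1$ when $k\ge3$.

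Apply the deformed Proposition \ref{qprop}(a) with $l=0$. For $k=1$, the two terms containing $\m_0=c\cdot1$ cancel, leaving $\m_1^2=0$. For $k=2,3$, the terms containing $\m_0$ vanish. What remains is the Leibniz rule for the product and its associativity on cohomology.

Finally, Proposition \ref{qprop}(d) gives
\[
\int_L\m_1(\alpha)=\int_L\big(-b\wedge\alpha+(-1)^{|\alpha|}\alpha\wedge b\big)=0,
\]
as well as the formula for the integral of a product.
\end{proof}

\section{Main theorems}

\subsection{The action and the closed-open map}

As in \cite{BL}, define
\[
[\eta]\circledast[\alpha]=[\gd_{1,1}(\ul{\alpha};\eta)],\qquad \co([\eta])=-[\qd_{0,1}(\eta)].
\]
In the deformed Proposition \ref{gstruc}, $\m_0$ occurs only as an input of $\gd$ that is not underlined. Such terms vanish by Proposition \ref{gunit}, and we omit them below.

\begin{prop}\label{defined}
The maps $\circledast$ and $\co$ are well defined and have degree $0$. They are respectively bilinear and linear over $R$, and $\co(1)=1$.
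\end{prop}
\begin{proof}
Proposition \ref{gstruc} with $(k,l)=(1,1)$ and Proposition \ref{qprop}(a) with $(k,l)=(0,1)$ give
\begin{align*}
\gd_{1,1}(\ul{\alpha};d\eta)&=\m_1\big(\gd_{1,1}(\ul{\alpha};\eta)\big)-(-1)^{|\eta|}\gd_{1,1}\big(\ul{\m_1(\alpha)};\eta\big),\\
\qd_{0,1}(d\eta)&=\m_1\big(\qd_{0,1}(\eta)\big)+(-1)^{|\eta|}\qd_{1,1}(\m_0;\eta).
\end{align*}
The last term vanishes by Proposition \ref{qprop}(b), so both operators are chain maps. Degree and linearity are inherited from $\g$ and $\q$. Proposition \ref{qprop}(c) gives $\qd_{0,1}(1)=-1$.
\end{proof}

\begin{prop}\label{identities}
Identities \eqref{bimodule} and \eqref{intertwine} hold.
\end{prop}
\begin{proof}
Let all inputs be cocycles, and write $\sim$ for equality modulo the image of $\m_1$. Apply Proposition \ref{gstruc} with $(k,l,v)$ equal to $(2,1,z_1)$, $(2,1,z_2)$ and $(0,2,w_2)$. The left side vanishes, as do the terms in which $\m_1$ is applied to an input. The term of $A$ whose outer operator is $\m_1$ is exact. In each case two terms remain:
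\begin{align}
\m_2\big(\gd_{1,1}(\ul{\alpha_1};\eta),\alpha_2\big)
&\sim(-1)^{|\eta|}\gd_{1,1}\big(\ul{\m_2(\alpha_1,\alpha_2)};\eta\big),\label{first}\\
(-1)^{|\eta|(|\alpha_1|+1)}\m_2\big(\alpha_1,\gd_{1,1}(\ul{\alpha_2};\eta)\big)
&\sim(-1)^{|\eta|}\gd_{1,1}\big(\ul{\m_2(\alpha_1,\alpha_2)};\eta\big),\label{second}\\
\gd_{1,1}\big(\ul{\qd_{0,1}(\eta_2)};\eta_1\big)
&\sim\qd_{0,1}\big(\q^\gamma_{\emptyset,2}(\eta_1,\eta_2)\big).\label{third}
\end{align}
Multiplying \eqref{first} and \eqref{second} by $(-1)^{|\eta|+|\alpha_1|}$ gives \eqref{bimodule}. Multiplying \eqref{third} by $-1$ gives \eqref{intertwine}.
\end{proof}

\subsection{Comparison and algebra structure}

\begin{proof}[Proof of Theorem \ref{compare}]
Using \eqref{bimodule}, then $\co(1)=1$, and then \eqref{intertwine}, we find
\[
y\circledast a=y\circledast(1\circ a)=(y\circledast1)\circ a=(y\circledast\co(1))\circ a=\co(y*1)\circ a=\co(y)\circ a.\qedhere
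\]
\end{proof}

Combining \eqref{intertwine} with Theorem \ref{compare} gives
\begin{equation}\label{ring}
\co(y_1*y_2)=y_1\circledast\co(y_2)=\co(y_1)\circ\co(y_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{algebra}]
By Propositions \ref{floer}, \ref{defined} and \ref{identities}, only \eqref{module} remains. Theorem \ref{compare} gives $1\circledast a=\co(1)\circ a=a$. Together with \eqref{ring} and the associativity of $\circ$, it also gives
\[
(y_1*y_2)\circledast a=\co(y_1)\circ\big(\co(y_2)\circ a\big)=y_1\circledast(y_2\circledast a).\qedhere
\]
\end{proof}

\begin{rmk}
The one-sided constraint of \cite[Section 4]{BL} is implicit in \eqref{first}. Normalize $w_1=0$ and $z_0=1$, so that the geodesic condition is $z_1=-1$. When $\alpha_1=1$, the point $z_1$ serves only to confine $z_2$ to one half of the circle. Equivalently, $w_1$ lies on a prescribed side of the geodesic from $z_0$ to $z_2$.
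\end{rmk}

\subsection{Homomorphisms}

For $a\in\qhl$, the map $x\mapsto\int_L\co(x)\circ a$ is $R$-linear on $\qhx$. By Poincar\'e duality, there is a unique class $\oc(a)\in\qhx$ with
\begin{equation}\label{adjoint}
\langle x,\oc(a)\rangle_X=\int_L\co(x)\circ a\qquad\text{for all }x\in\qhx.
\end{equation}
Defining $\oc$ by duality follows \cite{Hug}. By Proposition \ref{floer}, the right side of \eqref{adjoint} is the Poincar\'e pairing on $L$ of representatives of $\co(x)$ and $a$. This is the functional that defines the open-closed map in \cite[Section 6.2.2]{BL}, where it is viewed as a current. The two definitions therefore agree.

\begin{proof}[Proof of Theorem \ref{maps}]
The map $\co$ is unital by Proposition \ref{defined}, multiplicative by \eqref{ring}, and $\qhx$-linear by \eqref{intertwine}. Taking $(a_1,a_2)=(a,1)$ in \eqref{bimodule} and applying Theorem \ref{compare} gives
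\[
\co(y)\circ a=(-1)^{|y||a|}a\circ\co(y).
\]

Integration over $X$ lowers degree by $2n$, and integration over $L$ lowers it by $n$. So $\oc$ has degree $n$ by \eqref{adjoint}. For every $x\in\qhx$, equations \eqref{adjoint}, \eqref{ring} and \eqref{frobenius} give
\[
\langle x,\oc(\co(y)\circ a)\rangle_X=\int_L\co(x*y)\circ a=\langle x*y,\oc(a)\rangle_X=\langle x,y*\oc(a)\rangle_X.
\]
Hence $\oc(y\circledast a)=\oc(\co(y)\circ a)=y*\oc(a)$. Finally, Proposition \ref{qprop}(d) gives
\[
\langle x,\oc(1)\rangle_X=\int_L\co(x)=\int_Lx|_L
\]
for every $x$, which says that $\oc(1)=PD([L])$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AFOOO} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \textit{Quantum cohomology and split generation in Lagrangian Floer theory} (2026), arXiv:2606.12257.

\bibitem{BL} P.~Bar-Lev, \textit{Algebraic structures in Lagrangian Floer cohomology modelled on differential forms} (2024), arXiv:2404.02020.

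\bibitem{BC} P.~Biran and O.~Cornea, \textit{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \textit{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics, vol.~46, 2009.

\bibitem{GST} P.~Giterman, J.~P.~Solomon, and S.~B.~Tukachinsky, \textit{Differential forms, open-closed maps, and Gromov-Witten axioms} (2025), arXiv:2509.06034.

\bibitem{Hug} K.~Hugtenburg, \textit{The cyclic open-closed map, u-connections and R-matrices}, Selecta Math. (N.S.) \textbf{30} (2024), no.~2, arXiv:2205.13436.

\bibitem{Joyce} D.~Joyce, \textit{On manifolds with corners}, Adv. Lect. Math. \textbf{21} (2012), 225--258.

\bibitem{MS} D.~McDuff and D.~Salamon, \textit{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society Colloquium Publications, vol.~52, 2012.

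\bibitem{Ainf} J.~P.~Solomon and S.~B.~Tukachinsky, \textit{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms}, J. Symplectic Geom. \textbf{20} (2022), 927--994.

\bibitem{RQH} J.~P.~Solomon and S.~B.~Tukachinsky, \textit{Relative quantum cohomology}, J. Eur. Math. Soc. \textbf{26} (2024), 3497--3573.

\bibitem{Zap} F.~Zapolsky, \textit{The Lagrangian Floer-quantum-PSS package and canonical orientations in Floer theory} (2015), arXiv:1507.02253.

\end{thebibliography}

\end{document}
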